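\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Rademacher theorem for intrinsic metrics]{A short proof of the Rademacher theorem for intrinsic metrics of regular Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Rademacher type theorem of Frank, Lenz and Wingert: a function which is $1$-Lipschitz for an intrinsic metric of a regular Dirichlet form lies locally in the form domain, and its energy measure is dominated by the reference measure. Both the jump part and the strongly local part are estimated by slicing the space along the level sets of the function. No truncation property, chain rule or Leibniz rule for energy measures is needed.
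\end{abstract}

\maketitle

\section{Introduction}

An intrinsic metric supplies a Dirichlet form with test functions of controlled energy. For strongly local forms this is classical, see e.g.\ \cite{Sturm}. Frank, Lenz and Wingert \cite{FLW} introduced such metrics for arbitrary regular Dirichlet forms by imposing energy bounds on the distance functions to sets. Their Rademacher type theorem \cite[Theorem 4.8]{FLW} says that these bounds pass to all $1$-Lipschitz functions. It is an ingredient in Stollmann's work on length spaces \cite{Stollmann}; for the use of Lipschitz cut-off functions in the non-local case see \cite{HKLS}. The purpose of this note is to prove the theorem, in the same generality, by simpler means.

The proof in \cite{FLW} approximates a Lipschitz function by maxima of functions built from the distances to its level sets. The strongly local energy of a maximum is handled by the truncation property of the energy measure. The jump energy is handled by an integral bound for the square of the metric, which comes from a covering argument and three successive limits \cite[Lemma 4.7]{FLW}. Passing to the limit then takes a continuity theorem for energy measures, proved in an appendix via the Leibniz rule, and an approximation lemma for unbounded functions \cite[Proposition 2.2 and Lemma 3.5]{FLW}. The later treatments known to us concern strongly local forms. Koskela and Zhou \cite[Lemmas 2.1 and 2.2]{KZ} use maxima of McShane type, built from distances to points, and again the truncation property. Dello Schiavo and Suzuki \cite[Theorem 1.1]{DS} extend the strongly local case to quasi-regular forms and discontinuous metrics, a setting we do not consider.

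Our argument rests on cutting the space into the slices $\{j\eps \leq u < (j+1)\eps\}$ and using a single distance function on each of them. A jump of $u$ starting in a slice is, up to $\eps$, dominated by the jump of the distance to that slice. This gives the sharp bound for the jump part at once. For the strongly local part we replace the maximum by a \emph{sum} of truncated distance functions, arranged so that near any point all summands but one are constant. The energy bound is then immediate from locality. As a result, the only facts about energy measures that we use are the two needed to state the theorem, namely the Beurling--Deny formula and locality on open sets.

Several ingredients are borrowed. Distances to level sets, cutting off by a minimum and the final appeal to weak compactness are taken over from \cite{FLW}. Sums of cut-off functions for nested sets are a discrete form of the layer cake formula and are familiar from other contexts, see e.g.\ \cite{AB}. Shrinking two truncated distance functions slightly, so that they can be glued by locality, occurs in the construction of approximate midpoints in \cite{Stollmann}.

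The setting and an elementary cut-off estimate are given in Section \ref{sec:prelim}. The two slicing arguments, Lemmas \ref{lem:jump} and \ref{lem:stairs}, make up Section \ref{sec:intrinsic}. In Section \ref{sec:rademacher} we combine them to obtain the Rademacher theorem (Theorem \ref{thm:main}).

\section{Preliminaries on Dirichlet forms}\label{sec:prelim}

In this section we fix the notation, which is that of \cite{FLW}, and list the standard facts to be used. They can be found in \cite[Sections 1.4 and 3.2]{FOT}.

\subsection*{Dirichlet forms}
Let $X$ be a locally compact separable metric space with a Radon measure $m$ of full support, and let $(\calE,\calD)$ be a regular symmetric Dirichlet form on the real space $L^2(X,m)$. We write $\calE(f)=\calE(f,f)$, and similarly for other bilinear maps. The space $\calD$ is a Hilbert space for $\calE_1(f)=\calE(f)+\|f\|_2^2$. By the Markov property, $|f|\in\calD$ and $\calE(|f|)\leq\calE(f)$ for $f\in\calD$. In particular, $\calD$ is stable under minima $\wedge$ and maxima $\vee$. By regularity, for each compact set there is a non-negative element of $\calD\cap C_c(X)$ which equals $1$ on a neighborhood of that set.

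\subsection*{Beurling--Deny formula}
For $f\in\calD$, taken in a quasi-continuous version,
\[
\calE(f)=\mu^{(c)}(f)(X)+\int_{X\times X}(f(x)-f(y))^2\,\rmd J+\int_X f^2\,\rmd k .
\]
Here $k$ is a Radon measure on $X$, and $J$ is a symmetric Radon measure on the complement of the diagonal in $X\times X$, extended by zero to the diagonal. The map $\mu^{(c)}$ is a positive semidefinite symmetric bilinear form on $\calD$ with values in the signed Radon measures. It is local in the following sense:
\begin{itemize}
\item[(L)] If $f-g$ is constant on an open set $U$, then $\mu^{(c)}(f)=\mu^{(c)}(g)$ on $U$.
\end{itemize}
Continuous functions are their own quasi-continuous versions. For $f\in C(X)$ and Borel sets $E\subset X$ we put
\[
\mu^{(b)}(f)(E):=\int_{E\times X}(f(x)-f(y))^2\,\rmd J\in[0,\infty].
\]

\subsection*{The local form domain}
A function belongs to $\calD_{loc}$ if on each relatively compact open set it agrees a.e.\ with some element of $\calD$. This vector space contains the constants. By (L), the map $\mu^{(c)}$ extends to $\calD_{loc}$, and (L) remains valid there. A continuous $f\in\calD_{loc}$ belongs to $\calD_{loc}^*$ if $\mu^{(b)}(f)$ is finite on compact sets. Finally, $\mu^{(d)}:=\mu^{(c)}+\mu^{(b)}$.

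\subsection*{A cut-off estimate}
The following bound comes from the classical inequality behind the strong subadditivity of capacity (compare \cite[Section 2.1]{FOT}).

\begin{lemma}\label{lem:cutoff}
Let $w,\varphi\in\calD\cap C_c(X)$ be non-negative and $K:=\supp\varphi$. Then
\[
\calE(w\wedge\varphi)\leq\calE(\varphi)+2\mu^{(d)}(w)(K).
\]
\end{lemma}

\begin{proof}
The parallelogram law and the Markov property give
\[
\calE(w\wedge\varphi)+\calE(w\vee\varphi)=\tfrac12\calE(w+\varphi)+\tfrac12\calE(|w-\varphi|)\leq\calE(w)+\calE(\varphi).
\]
We have $w\vee\varphi\geq w\geq0$, and $w\vee\varphi=w$ on the open set $K^c$. So, by (L) and the symmetry of $J$,
\begin{align*}
\calE(w\vee\varphi)&\geq\mu^{(c)}(w)(K^c)+\int_{K^c\times K^c}(w(x)-w(y))^2\,\rmd J+\int_X w^2\,\rmd k\\
&\geq\calE(w)-2\mu^{(d)}(w)(K).
\end{align*}
Subtracting the second estimate from the first proves the lemma.
\end{proof}

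\section{Intrinsic metrics and slices}\label{sec:intrinsic}

In this section we recall the notion of an intrinsic metric and compare Lipschitz functions with distance functions, one slice at a time.

\medskip

Let $\varrho:X\times X\to[0,\infty]$ be a pseudo-metric, so that $\varrho$ is symmetric, vanishes on the diagonal and satisfies the triangle inequality. We call $u:X\to\RR$ \emph{$1$-Lipschitz} if $|u(x)-u(y)|\leq\varrho(x,y)$ for all $x,y\in X$. For $A\subset X$ let $\varrho_A(x):=\inf_{z\in A}\varrho(x,z)$, with $\inf\emptyset=\infty$. The functions $\varrho_A\wedge T$, $T>0$, are $1$-Lipschitz by the triangle inequality.

\begin{definition}[{\cite[Definition 4.1]{FLW}}]\label{def:intrinsic}
The pseudo-metric $\varrho$ is an \emph{intrinsic metric} if, for some Radon measures $m_b$, $m_c$ with $m_b+m_c\leq m$,
\[
\varrho_A\wedge T\in\calD_{loc}^*\cap C(X),\qquad
\mu^{(b)}(\varrho_A\wedge T)\leq m_b,\qquad
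\mu^{(c)}(\varrho_A\wedge T)\leq m_c
\]
whenever $A\subset X$ and $T>0$.
\end{definition}

From now on we fix such $\varrho$, $m_b$ and $m_c$. Every $1$-Lipschitz function $u$ is then continuous. Indeed, $|u-u(x)|\wedge1\leq\varrho_{\{x\}}\wedge1$, and the right hand side is continuous and vanishes at $x$.

\subsection{The jump part}
Here the function can be treated directly, without approximation.

\begin{lemma}\label{lem:jump}
If $u$ is $1$-Lipschitz, then $\mu^{(b)}(u)\leq m_b$.
\end{lemma}

\begin{proof}
Given a Borel set $E$ and $\eps>0$, let $E_j:=E\cap\{j\eps\leq u<(j+1)\eps\}$ for $j\in\ZZ$. For $x\in E_j$ and $y\in X$ we have
\[
\varrho_{E_j}(x)=0,\qquad
\varrho_{E_j}(y)\geq\inf_{z\in E_j}|u(z)-u(y)|\geq(|u(x)-u(y)|-\eps)^+ .
\]
Therefore
\begin{align*}
\int_{E\times X}\bigl((|u(x)-u(y)|-\eps)^+\wedge\eps^{-1}\bigr)^2\,\rmd J
&\leq\sum_j\mu^{(b)}(\varrho_{E_j}\wedge\eps^{-1})(E_j)\\
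&\leq\sum_j m_b(E_j)=m_b(E).
\end{align*}
As $\eps\downarrow0$, the left hand side tends to $\mu^{(b)}(u)(E)$ by monotone convergence.
\end{proof}

\subsection{The strongly local part}
We now rebuild $u$ as a staircase with one step in each slice. The steps have height $1/(n+1)$, slightly less than the thickness $1/n$ of the slices, so each step is completed before the next one begins.

\begin{lemma}\label{lem:stairs}
Let $u$ be $1$-Lipschitz with $0\leq u\leq M$. Then the functions
\[
f_n:=\sum_{j\geq0}\Bigl(\varrho_{\{u\leq j/n\}}\wedge\frac1{n+1}\Bigr),\qquad n\in\NN,
\]
belong to $\calD_{loc}\cap C(X)$, take values in $[0,M+1]$ and converge uniformly to $u$. Moreover,
\[
\mu^{(c)}(f_n)\leq m_c\qquad\text{and}\qquad\mu^{(b)}(f_n)\leq9m_b .
\]
\end{lemma}

\begin{proof}
Put $\eps:=1/n$ and $\delta:=1/(n+1)$, and let $g_j$ be the $j$-th summand. The Lipschitz condition gives $\varrho_{\{u\leq j\eps\}}\geq u-j\eps$, so that
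\[
g_j=0\ \text{ on }\{u\leq j\eps\},\qquad g_j=\delta\ \text{ on }\{u\geq j\eps+\delta\}.
\]
Thus the sum is finite, $f_n\in\calD_{loc}\cap C(X)$, and for every $j\geq0$
\begin{equation}\label{eq:step}
f_n=j\delta+g_j\quad\text{on the open set }\{(j-1)\eps+\delta<u<(j+1)\eps\}.
\end{equation}
Since $\delta<\eps$, this set contains the slice $S_j:=\{j\eps\leq u<(j+1)\eps\}$. The slices partition $X$, and so (L) yields, for every Borel set $E$,
\[
\mu^{(c)}(f_n)(E)=\sum_j\mu^{(c)}(g_j)(E\cap S_j)\leq m_c(E).
\]

On $S_j$ both $f_n$ and $\frac{n}{n+1}u$ take values in $[j\delta,(j+1)\delta]$. Hence $|f_n-\frac{n}{n+1}u|\leq\delta$ on $X$, which gives the uniform convergence and the bound $f_n\leq M+1$.

By Lemma \ref{lem:jump} it remains to check that $f_n/3$ is $1$-Lipschitz. For two points in the same slice this is clear from \eqref{eq:step}. For $x\in S_i$ and $y\in S_j$ with $i<j$ we have $g_i(y)=\delta$ and $g_j(x)=0$, so that
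\[
f_n(y)-f_n(x)=\bigl(g_i(y)-g_i(x)\bigr)+(j-i-1)\delta+\bigl(g_j(y)-g_j(x)\bigr).
\]
The middle term lies between $0$ and $u(y)-u(x)$. As $g_i$, $u$ and $g_j$ are $1$-Lipschitz, each of the three terms has modulus at most $\varrho(x,y)$.
\end{proof}

\section{The Rademacher theorem}\label{sec:rademacher}

We can now prove \cite[Theorem 4.8]{FLW}. As there, the form may have a strongly local, a jump and a killing part, and $u$ may be unbounded. The metric may be degenerate or infinite and need not generate the topology of $X$.

\begin{theorem}\label{thm:main}
Let $\varrho$ be an intrinsic metric for the regular Dirichlet form $\calE$, and let $u:X\to\RR$ be $1$-Lipschitz. Then $u\in\calD_{loc}^*$, $\mu^{(b)}(u)\leq m_b$ and $\mu^{(c)}(u)\leq m_c$. In particular, $\mu^{(d)}(u)\leq m$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:jump} gives $\mu^{(b)}(u)\leq m_b$, and $m_b$ is finite on compact sets. It therefore suffices to show that on any relatively compact open set $G$ the function $u$ agrees with an element of
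\[
\calC:=\{v\in\calD\mid\mu^{(c)}(v)(E)\leq m_c(E)\text{ for all Borel sets }E\subset G\}.
\]
This assertion involves only the bounded function $u|_G$, and by (L) it is unaffected by adding a constant. After truncating $u$ at $\pm\sup_G|u|$ and adding a constant, we may thus assume $0\leq u\leq M$. Let $f_n$ be as in Lemma \ref{lem:stairs}.

Choose non-negative $\varphi,\chi\in\calD\cap C_c(X)$ with $\varphi=M+1$ on $G$ and $\chi=M+1$ on a neighborhood of $K:=\supp\varphi$. Put
\[
w_n:=f_n\wedge\chi,\qquad v_n:=w_n\wedge\varphi=f_n\wedge\varphi .
\]
These functions lie in $\calD\cap C_c(X)$, because $w_n=|h|\wedge\chi$ for any $h\in\calD$ which agrees with $f_n$ near $\supp\chi$. Since $v_n=f_n$ on $G$, we have $v_n\in\calC$.

Near $K$ we have $w_n=f_n$, so $\mu^{(c)}(w_n)(K)\leq m_c(K)$. The elementary inequality $|a\wedge b-a'\wedge b'|\leq|a-a'|\vee|b-b'|$ shows that $\mu^{(b)}(w_n)\leq\mu^{(b)}(f_n)+\mu^{(b)}(\chi)$. Hence Lemma \ref{lem:cutoff} gives
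\[
\calE(v_n)\leq\calE(\varphi)+2\bigl(m_c(K)+9m_b(K)+\calE(\chi)\bigr)
\]
for all $n$. Moreover, the $v_n$ vanish outside $K$ and converge to $u\wedge\varphi$ uniformly, hence in $L^2(X,m)$. So $(v_n)$ is bounded in the Hilbert space $\calD$. A subsequence converges weakly in $\calD$, and its limit must be $u\wedge\varphi$.

For each Borel set $E$, the map $v\mapsto\mu^{(c)}(v)(E)^{1/2}$ is a seminorm on $\calD$ dominated by $\calE_1^{1/2}$. Thus $\calC$ is convex and closed, and therefore weakly closed. We conclude that $u\wedge\varphi\in\calC$. Since $u\wedge\varphi=u$ on $G$, the theorem follows.
\end{proof}

\begin{remark}
We did not need the bound $\int_{E\times X}\varrho^2\,\rmd J\leq m_b(E)$ of \cite[Lemma 4.7]{FLW}, but it has other uses, and the proof of Lemma \ref{lem:jump} yields it as well. Open $\varrho$-balls are open in $X$, and $X$ is second countable. So a Borel set $E$ can be partitioned into countably many Borel sets $E_j$ of $\varrho$-diameter at most $\eps$. Then $\varrho_{E_j}(y)\geq(\varrho(x,y)-\eps)^+$ for $x\in E_j$, and the same computation applies with $\varrho(x,y)$ in place of $|u(x)-u(y)|$.
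\end{remark}

\begin{thebibliography}{9}

\bibitem{AB}
S.~Andres and M.~T.~Barlow, \emph{Energy inequalities for cutoff functions and some applications}, J. Reine Angew. Math. \textbf{699} (2015), 183--215.

\bibitem{DS}
L.~Dello Schiavo and K.~Suzuki, \emph{Rademacher-type theorems and Sobolev-to-Lipschitz properties for strongly local Dirichlet spaces}, J. Funct. Anal. \textbf{281} (2021), no.~11, 109234; arXiv:2008.01492.

\bibitem{FLW}
R.~L.~Frank, D.~Lenz and D.~Wingert, \emph{Intrinsic metrics for non-local symmetric Dirichlet forms and applications to spectral theory}, J. Funct. Anal. \textbf{266} (2014), 4765--4808; arXiv:1012.5050. Statement numbers refer to the arXiv version of December 2010.

\bibitem{FOT}
M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet forms and symmetric Markov processes}, de Gruyter Studies in Mathematics 19, de Gruyter, Berlin, 1994.

\bibitem{HKLS}
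B.~Hua, M.~Keller, D.~Lenz and M.~Schmidt, \emph{On $L^p$ Liouville theorems for Dirichlet forms}, arXiv:2108.11678.

\bibitem{KZ}
P.~Koskela and Y.~Zhou, \emph{Geometry and analysis of Dirichlet forms}, Adv. Math. \textbf{231} (2012), 2755--2801; arXiv:1208.4955.

\bibitem{Stollmann}
P.~Stollmann, \emph{A dual characterization of length spaces with application to Dirichlet metric spaces}, Studia Math. \textbf{198} (2010), 221--233; arXiv:0903.3544.

\bibitem{Sturm}
K.-T.~Sturm, \emph{Analysis on local Dirichlet spaces. I. Recurrence, conservativeness and $L^p$-Liouville properties}, J. Reine Angew. Math. \textbf{456} (1994), 173--196.

\end{thebibliography}

\end{document}
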